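\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Hom}{\textup{\textsc{Hom}}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\ab}{\mathsf{ab}}
\newcommand{\pc}{\mathsf{pc}}

\title{Tight bounds for the homomorphism problem on bounded-treewidth
instances: exact lists and transitive targets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Fix a finite relational structure $H$, for instance a graph. In the problem
$\Hom(H)$ we look for a homomorphism from a given structure to $H$. On instances
of treewidth $t$, the optimal base of the running time is known for the list
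version with graph targets. Without lists, even the classification for graphs
rests on algebraic conjectures.

We use the polymorphisms of $H$ to define an integer $q(H)$, and determine the
optimal base in two settings.
\begin{itemize}
\item For \emph{every} $H$, the base is $q(H)$ for finding a homomorphism when
each vertex comes with the set of values that it takes in homomorphisms.
\item For every $H$ with a transitive automorphism group, in particular for every
vertex-transitive graph or digraph, the base for the ordinary decision problem
is the value of $q$ on the core of $H$.
\end{itemize}
In both cases we give a deterministic algorithm with running time
$q^t\cdot n^{\Oh(1)}$. For $q\ge2$ we rule out time
$(q-\varepsilon)^t\cdot n^{\Oh(1)}$ under the Primal Pathwidth SETH. The decision
problem for arbitrary targets remains open.
\end{abstract}

\section{Introduction}

Dynamic programming over a tree decomposition of width $t$ solves many NP-hard
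problems in time $c^t\cdot n^{\Oh(1)}$. Since the work of Lokshtanov, Marx, and
Saurabh~\cite{LMS}, much effort has gone into finding the smallest possible $c$,
first for single problems and then for whole families.

The original lower bounds assumed the SETH, of which refutations have recently
been announced (see~\cite{GMOPRZ}). We use a weaker assumption, which is not
affected by these announcements. The \emph{Primal Pathwidth SETH}
(pw-SETH)~\cite{Lampis} states that for no $\varepsilon>0$ can \textsc{3-Sat} be
solved in time $(2-\varepsilon)^t\cdot n^{\Oh(1)}$, given a path decomposition of
width $t$ of the primal graph.

\begin{theorem}[Lampis~\cite{Lampis}]\label{thm:lampis}
Assume the pw-SETH. For $k\ge3$ and $\varepsilon>0$, the problem
$k$-\textsc{Coloring} cannot be solved in time
$(k-\varepsilon)^t\cdot n^{\Oh(1)}$ on graphs given with a path decomposition of
width $t$.
\end{theorem}

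\paragraph{Homomorphisms.}
Let $H$ be a finite relational structure with domain $A$, called the
\emph{target}. An instance $G$ of $\Hom(H)$ has a set $V$ of variables and a set
of constraints, each requiring a tuple of variables to lie in a relation of $H$.
A \emph{solution}, or homomorphism, is a map $V\to A$ satisfying all constraints.
The width of $G$ refers to its primal graph, in which variables are adjacent if
they share a constraint. Bulatov~\cite{Bulatov} and Zhuk~\cite{ZhukJACM} proved
that each problem $\Hom(H)$ is in P or NP-complete.

Much less is known about the optimal base. For graph targets and instances with
arbitrary lists, it was determined by Egri, Marx, and Rz\k{a}\.zewski~\cite{EMR}
in the reflexive case, and by Okrasa, Piecyk, and Rz\k{a}\.zewski~\cite{OPR} in
general. The latter authors ask for a counterpart without lists. Okrasa and
Rz\k{a}\.zewski~\cite{OR} gave one for projective core graphs, where the base is
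$|A|$, and extended it to all graphs assuming two conjectures from algebraic graph
theory. Greilhuber \emph{et al.}~\cite{GMOPRZ} set the goal of finding the base
for every constraint language, and reached it for finite-valued languages with
lists.

\subsection{Our results.}

An \emph{idempotent polymorphism} of $H$ is a homomorphism $f\colon H^k\to H$ with
$f(a,\dots,a)=a$ for all $a$. These operations turn $A$ into an algebra. A
\emph{projection algebra} is an algebra in which every operation is a projection.

\begin{definition}[$q(H)$]
By $q(H)$ we denote the largest size of a projection algebra that is a quotient of
a subalgebra of $A$.
\end{definition}

Informally, $q(H)$ is the largest alphabet on which gadgets over $H$ express every
relation, using one variable per symbol. It is therefore a natural lower bound on
the base. Our main work is the matching algorithm.

\paragraph{Arbitrary targets $H$.}
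We consider instances $(G,L)$ with lists $L(v)\subseteq A$, and require solutions
to respect the lists.

\begin{definition}[Exact instance]
An instance $(G,L)$ is \emph{exact} if every list is a non-empty subalgebra of
$A$, and for all $v\in V$ and $a\in L(v)$ some solution maps $v$ to $a$.
\end{definition}

Every satisfiable instance, possibly with precolored variables, becomes exact if
we let $L(v)$ be the set of values that $v$ takes in solutions. In constraint
programming such lists are called globally inverse consistent~\cite{BFL}. They do
not make the search easy: Gottlob~\cite{Gottlob} proved NP-hardness even when
every allowed tuple extends to a solution. We classify the search problem for all
targets.

\begin{theorem}\label{thm:exact}
Let $H$ be a finite relational structure and let $q=q(H)$.
\begin{enumerate}[(a)]
\item Given an exact instance with a tree decomposition of width $t$, a solution
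can be found in time $q^t\cdot n^{\Oh(1)}$.
\item If $q\ge2$, then for no $\varepsilon>0$ can this be done in time
$(q-\varepsilon)^t\cdot n^{\Oh(1)}$, even for path decompositions, unless the
pw-SETH fails.
\end{enumerate}
\end{theorem}

Let us outline the algorithm. We shrink all lists simultaneously, in a constant
number of stages. In each stage every list is replaced by one of its
\emph{blocks}. Blocks are defined so that the new instance is either exact or
unsatisfiable, hence a choice of blocks can be tested recursively. To find a good
choice, we take the instance apart and reassemble it one equality at a time. For
three of the four kinds of blocks this needs only polynomial time besides the
recursive calls.

For the fourth kind, we use solutions found earlier to build a retraction of the
instance. Its lists may still be much longer than $q$. However, all relations on
the retract are highly symmetric: one of arity $t$ has at most $q^t$ orbits under
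coordinatewise permutations. We run dynamic programming on these orbits.

\paragraph{Transitive targets $H$.}
A structure is \emph{transitive} if its automorphism group is transitive on the
domain. Its \emph{core} is its smallest retract. For such targets no information
about the solutions is needed.

\begin{theorem}\label{thm:trans}
Let $H$ be a transitive finite relational structure with core $H'$, and let
$q=q(H')$.
\begin{enumerate}[(a)]
\item $\Hom(H)$ can be decided in time $q^t\cdot n^{\Oh(1)}$, given a tree
decomposition of width $t$.
\item If $q\ge2$, then for no $\varepsilon>0$ can it be decided in time
$(q-\varepsilon)^t\cdot n^{\Oh(1)}$, even for path decompositions, unless the
pw-SETH fails.
\end{enumerate}
\end{theorem}

The base can be far below the size of the core. Take $A=\mathbb Z_{2^k}$ with the
relations $y=x+1$, $x+y=z+w$, and ``$x,y,z$ do not all have the same parity''.
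This is a transitive core, preserved by $2y-x$. Its subalgebras are therefore
cosets of subgroups. If $2y-x$ acts as a projection on a quotient of such a coset,
then this quotient has at most two elements. So $q\le2$ for every $k$.

\subsection{Comparison to the previous work.}

Unlike~\cite{EMR,OPR,GMOPRZ}, we cannot use arbitrary lists in gadgets.
Unlike~\cite{OR}, we allow any relations and assume no algebraic conjecture. On the
other hand, our theorems do not imply the list classification of~\cite{OPR}, and
they fall short of classifying the decision problem for all targets.

Shrinking lists to special subalgebras, and learning linear conditions by
recursive tests, are ideas of Zhuk~\cite{ZhukJACM,ZhukStrong}. Absorption and loop
arguments such as Lemma~\ref{lem:loop} are due to Barto and
Kozik~\cite{BK,BKsurvey}. Lemmas~\ref{lem:center} and~\ref{lem:pc} are variants of
known facts~\cite{ZhukStrong,Brady}, and stable values are inspired
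by~\cite{Brady}. Minimal retractions come from tame congruence theory~\cite{HM}
and were used algorithmically by Mar\'oti~\cite{Maroti}. Our data structure is
related to the representations of Bulatov and Dalmau~\cite{BD} and to
group-labeled decision diagrams~\cite{LIMDD}. The new ingredient is the treatment
of projection quotients: they are absent in the tractable cases, and here they
may occur at any depth, interleaved with the other types. We do not use the
dichotomy theorem.

\subsection{Notation.}

The target $H$ is fixed and $q=q(H)$. All constants, including degrees of
polynomials, may depend on $H$. By $n$ we denote the size of the instance together
with its decomposition.

An \emph{operation} is an idempotent polymorphism of $H$. An \emph{algebra} is
obtained from $A$ by taking finite products, subalgebras, and quotients; the
operations act on it in the induced way. Subalgebras are non-empty, and we write
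$B\le D$. A subset of a product is \emph{subdirect} if it projects onto every
factor. Thus the solutions of an exact instance form a subdirect subalgebra of
$\prod_v L(v)$.

For $R\le B\times M$ we put $R(b)=\{m:(b,m)\in R\}$. By idempotency, this
\emph{fiber} is a subalgebra whenever it is non-empty. A \emph{polynomial} of an
algebra is an operation with some arguments fixed to constants.

\section{Algorithm for exact instances}

In this section we assume that equality is a relation of $H$, which does not
change the operations. Let $r\ge2$ be the largest arity of a relation.

\subsection{Blocks of algebras}

A subalgebra $B\le D$ \emph{absorbs} $D$ if some operation $f$ satisfies
$f(B,\dots,B,D,B,\dots,B)\subseteq B$ for every position of $D$. The algebra $D$
is \emph{absorption-free} if no proper subalgebra absorbs it. We use the following
standard facts~\cite{BK}. Absorption is transitive, and finitely many absorptions
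can be witnessed by one operation. Absorbing subalgebras are preserved by
non-empty intersections, and by images and preimages under surjective
homomorphisms.

A subalgebra $B\le D$ is an \emph{ideal} (a projective subuniverse
in~\cite{ZhukStrong}) if every operation $f$ has a position $i$ such that
$f(D,\dots,D,B,D,\dots,D)\subseteq B$, with $B$ in position $i$. An algebra $Q$ is
\emph{PC} if $|Q|\ge2$, every function $Q^k\to Q$ is a polynomial, and $Q$ is
absorption-free and has no proper ideal.

For a ternary operation $d$, an algebra $M$ is \emph{$d$-affine} if it satisfies
$d(x,x,y)=d(y,x,x)=y$ and $d\colon M^3\to M$ is a homomorphism. This property
passes to subalgebras, products, and quotients. It is well known that $M$ then
carries an abelian group with $d(x,y,z)=x-y+z$, and that every operation has the
form $\sum_i f_i(x_i)$ for endomorphisms $f_i$ that sum to the identity
(see~\cite{Brady}).

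We need the following special cases of Theorems 3.3 and 3.7(3)
of~\cite{ZhukStrong}, which are proved there for all finite idempotent algebras.

\begin{theorem}[Zhuk~\cite{ZhukStrong}]\label{thm:zhuk}\leavevmode
\begin{enumerate}[(a)]
\item An absorption-free algebra with at least two elements has a proper ideal, a
PC quotient, or, for some $d$, a $d$-affine quotient with at least two elements.
\item Let $R$ be a subdirect subalgebra of a product of PC algebras. A tuple
belongs to $R$ if each pair of its entries extends to a tuple of $R$.
\end{enumerate}
\end{theorem}

Let $D\le A$ be absorption-free and let $B$ be a proper ideal of $D$. For each $f$
the position $i$ in the definition of an ideal is unique. Indeed, if there were
another, then substituting $x$ at position $i$ and $y$ elsewhere would show that
$B$ absorbs $D$. Call this position $\xi(f)$. By uniqueness, $\xi$ maps the $i$-th
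projection to $i$, and
\begin{equation}\label{eq:sel}
\xi\bigl(f(g_1,\dots,g_k)\bigr)=\xi(g_{\xi(f)}).
\end{equation}
The finitely many maps $\xi$ obtained in this way are called \emph{selectors}.

Now let $D$ be any algebra. A \emph{$\xi$-translation} of $D$ is a map
$x\mapsto f(x,c_2,\dots,c_k)$ with $\xi(f)=1$ and $c_i\in D$. By~\eqref{eq:sel},
these maps are closed under composition. Equal constants can be merged, so arity
$|D|+1$ suffices. A \emph{$\xi$-ideal} is a non-empty subset closed under all
$\xi$-translations. It contains $f(b_1,\dots,b_k)$ whenever it contains
$b_{\xi(f)}$, so it is a subalgebra. Just like absorbing subalgebras, $\xi$-ideals
are preserved by non-empty intersections, and by images and preimages under
surjective homomorphisms.

\begin{definition}[Blocks]
The \emph{types} are the symbols $\ab$ and $\pc$, the selectors, and the ternary
operations. For $D\le A$,
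\begin{itemize}
\item the $\ab$-blocks are the minimal absorbing subalgebras of $D$;
\item the $\xi$-blocks are the minimal $\xi$-ideals of $D$;
\item the $\pc$-blocks are the classes of the intersection of all congruences with
a PC quotient;
\item the $d$-blocks are the classes of the least congruence with a $d$-affine
quotient.
\end{itemize}
We call $\pc$ and the types $d$ \emph{quotient types}.
\end{definition}

Blocks of one type are pairwise disjoint subalgebras. The parameter $q$ enters the
algorithm only through part (a) of the next lemma.

\begin{lemma}\label{lem:basic}
Let $D\le A$.
\begin{enumerate}[(a)]
\item For every selector $\xi$, the algebra $D$ has at most $q$ $\xi$-blocks.
\item If $D$ is its own $\tau$-block for every type $\tau$, then $|D|=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The union of the $\xi$-blocks is a subalgebra, in which $f(b_1,\dots,b_k)$
lies in the block of $b_{\xi(f)}$. So the blocks are the elements of a projection
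quotient.

(b) Such a $D$ is absorption-free, and has no PC quotient and no non-trivial
$d$-affine quotient. A proper ideal would be a $\xi$-ideal for the selector that
it defines. Now apply Theorem~\ref{thm:zhuk}(a).
\end{proof}

\subsection{Restricting to blocks}

We aim to show that passing to blocks preserves exactness, unless it destroys all
solutions. The quotient types need some preparation.

\begin{lemma}\label{lem:center}
Let $R\le B\times M$ be subdirect, where $M$ has no proper ideal. If
$C=\{b:R(b)=M\}$ is non-empty, then it absorbs $B$.
\end{lemma}
\begin{proof}
By idempotency $C$ is a subalgebra. Let $E=R(b)$, and let $b'$ be a value of an
operation $f$ with one argument $b$ and all others in $C$. Then
$R(b')\supseteq f(M,\dots,E,\dots,M)\supseteq E$. If $E\ne M$, then $E$ is not an
ideal, so for some operation $f_E$ the last inclusion is strict at every position.

List the operations $f_E$ for all proper subalgebras $E$, and repeat the list
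$|M|$ times. Compose these operations in a tree, one per level, with distinct
variables at the leaves. Suppose that all leaves but one are in $C$. Along the
path from the exceptional leaf to the root, all side arguments are in $C$. So the
fiber never shrinks, and it grows in every repetition of the list until it equals
$M$. Hence the root is in $C$.
\end{proof}

\begin{lemma}\label{lem:pc}
Let $M$ be a subdirect subalgebra of a product of PC algebras.
\begin{enumerate}[(a)]
\item Each projection of $M$ onto two coordinates is full or the graph of a
bijection. If we keep one representative from each class of coordinates linked by
bijections, then $M$ becomes a full product $\prod_iQ_i$.
\item This product has no proper ideal, and every function on it that acts
separately on each $Q_i$ is a polynomial.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $R\le Q\times Q'$ be such a projection, and suppose that $|R(b)|\ge2$. For
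large $k$, some polynomial $f(x_1,\dots,x_k,\bar c')$ of $Q'$ maps $R(b)^k$ onto
$Q'$. Choose $\bar c$ with $(c_i,c_i')\in R$. Then $f(b,\dots,b,\bar c)$ has fiber
$Q'$. As $Q$ is absorption-free, $R$ is full by Lemma~\ref{lem:center}. By
symmetry, $R$ is full or a bijection. The second statement follows from
Theorem~\ref{thm:zhuk}(b).

(b) An ideal of $Q_1\times M'$ projects onto an ideal of $Q_1$, hence onto $Q_1$,
and its fibers are ideals of $M'$. So it is everything, by induction.

The $k$-ary polynomials of $\prod_iQ_i$, written as tables of values, form a
subalgebra of $\prod_iQ_i^{Q_i^k}$. All its projections onto two coordinates are
full. For the same $i$ this holds because $Q_i$ is PC, and for different $i$ it is
witnessed by constants. Apply Theorem~\ref{thm:zhuk}(b).
\end{proof}

\begin{lemma}\label{lem:fiber}
Let $M$ be a product of PC algebras or a $d$-affine algebra, and let
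$R\le B\times M$ be subdirect. There are a congruence $\lambda$ of $M$ and an
absorbing subalgebra $C$ of $B$ such that every fiber $R(b)$ lies in one
$\lambda$-class, and equals this class if $b\in C$. All $\lambda$-classes have the
same size, and $M/\lambda$ is of the same kind as $M$.
\end{lemma}
\begin{proof}
Let $M=\prod_iQ_i$. Let $J$ be the set of coordinates that are constant on every
fiber, and let $\lambda$ be the kernel of the projection onto $J$. Put
$M'=\prod_{i\notin J}Q_i$, and let $R'$ be the projection of $R$ onto
$B\times M'$. By Lemmas~\ref{lem:center} and~\ref{lem:pc}(b), it suffices to find
$b$ with $R'(b)=M'$.

For each $i\notin J$ pick $b_i$ whose fiber is not constant in coordinate $i$.
Take a polynomial of $M'$ with a separate large group of variables for each $i$.
By Lemma~\ref{lem:pc}(b), we can make its $i$-th coordinate depend only on the
$i$-th group, and take all values in $Q_i$ as this group ranges over $R'(b_i)$.
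Lift the constants to $R'$ as in the previous proof, and substitute $b_i$ for the
variables of the $i$-th group. The resulting element has fiber $M'$.

Now let $M$ be $d$-affine. Each fiber $R(b)$ is a coset of a subgroup $N_b$, and
$N_{d(a,b,c)}\supseteq N_a+N_b+N_c$. So one of these subgroups, say $N$, contains
all the others. Put $C=\{b:N_b=N\}$. For an operation $f=\sum_if_i(x_i)$ and
arguments $\bar b$ from $C$ we have
$N\supseteq N_{f(\bar b)}\supseteq\sum_if_i(N)\supseteq N$. Hence $C$ is a
subalgebra, and the cosets of $N$ are the classes of a congruence $\lambda$.
Finally, $d$ witnesses that $C$ absorbs $B$.
\end{proof}

A \emph{$\tau$-choice} $z$ assigns a $\tau$-block $z_v$ of $L(v)$ to every variable
$v$. It is \emph{feasible} if $(G,z)$ has a solution. A set of feasible choices is
a \emph{covering family} if for every $v$, each $\tau$-block of $L(v)$ is assigned
to $v$ by some member.

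\begin{lemma}[Block lemma]\label{lem:block}
Let $(G,L)$ be exact and let $\tau$ be a type. If $\tau$ is a quotient type, assume
that all lists are absorption-free. Then a covering family exists, and $(G,z)$ is
exact for every feasible $\tau$-choice $z$.
\end{lemma}
\begin{proof}
Let $S$ be the algebra of solutions. First let $\tau=\ab$. Choose blocks for some
of the variables, and suppose that the set $S'$ of solutions respecting them is
non-empty. Then $S'$ absorbs $S$, so its projection onto any variable $w$ absorbs
$L(w)$. If a block was chosen for $w$, then the projection equals it, by
minimality. Otherwise the projection contains a block, and we can extend the
partial choice by it. Both statements follow. For a selector $\xi$, repeat this
argument with $\xi$-ideals in place of absorbing subalgebras.

Let $\tau$ be a quotient type. Every solution $s$ lies in a unique choice $z(s)$,
so the feasible choices form a covering family. They also form a quotient $M$ of
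$S$, which is $d$-affine or, by Lemma~\ref{lem:pc}(a), a product of PC algebras.
Fix $w$ and apply Lemma~\ref{lem:fiber} to $R=\{(s_w,z(s)):s\in S\}$. Since $L(w)$
is absorption-free, all fibers are $\lambda$-classes. Thus $a\mapsto R(a)$ is a
homomorphism from $L(w)$ onto $M/\lambda$, and by the definition of blocks it is
constant on each $\tau$-block. A feasible $z$ belongs to $R(a)$ for some
$a\in z_w$, hence for all $a\in z_w$. This is exactness at $w$.
\end{proof}

\subsection{Solving exact instances}

A \emph{round} is a sequence that lists every type other than $\ab$, each
immediately preceded by $\ab$. Let $\tau_1,\dots,\tau_\ell$ consist of $|A|$
rounds. Every subalgebra of $A$ has \emph{level} $1$, and the $\tau_j$-blocks of
algebras of level $j$ have level $j+1$. By Lemma~\ref{lem:basic}(b), each round
shrinks every algebra with at least two elements. So algebras of level $\ell+1$
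are singletons. If $\tau_j\ne\ab$, then algebras of level $j$ are $\ab$-blocks and
hence absorption-free. Thus Lemma~\ref{lem:block} applies at every level.

For $D$ of level $j$ we define its non-empty set of \emph{stable values} by
\[
\St_{\ell+1}(D)=D,\qquad
\St_j(D)=\bigcup\{\St_{j+1}(B): B\text{ is a $\tau_j$-block of }D\}.
\]

\begin{definition}[Frame]
Let $(G,L)$ be exact, with lists of level $j$. A \emph{$j$-frame} is a set of
solutions whose projection onto each variable $v$ equals $\St_j(L(v))$.
\end{definition}

Take a covering family of $\tau_j$-choices, and a $(j+1)$-frame of $(G,z)$ for each
member $z$. Their union is a $j$-frame of $(G,L)$. So frames exist, by
Lemma~\ref{lem:block} and downward induction. Any frame can be thinned out to at
most $|A||V|$ solutions.

\begin{lemma}\label{lem:step}
Let $(G,L)$ be exact, with lists of level $j\le\ell$ and a tree decomposition of
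width $t$. A covering family of $\tau_j$-choices, of polynomial size, can be found
in time $q^t\cdot n^{\Oh(1)}$ plus $n^{\Oh(1)}$ calls to an algorithm for
$(j+1)$-frames. The calls are made on instances of size $\Oh(n)$ and width at most
$\max(t,2r-1)$, each of which is exact or unsatisfiable.
\end{lemma}

Every such call is stopped when it exceeds the time bound for exact instances or
cannot proceed, and its output is checked. It yields solutions if and only if the
instance is satisfiable. By Lemma~\ref{lem:block}, one call therefore \emph{tests}
whether a given choice is feasible.

\begin{proof}[Proof of Theorem~\ref{thm:exact}(a)]
An $(\ell+1)$-frame can be read off the lists. For $j=\ell,\dots,1$,
Lemma~\ref{lem:step} and the union described above turn an algorithm for
$(j+1)$-frames into one for $j$-frames. The recursion has constant depth and
polynomial branching, and the width never exceeds $\max(t,2r-1)$. So a $1$-frame,
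which contains a solution, is found in time $q^t\cdot n^{\Oh(1)}$.
\end{proof}

\subsection{Finding covering families}

The following lemma controls the effect of adding one equality.

\begin{lemma}\label{lem:loop}
Let $W\le D^2$ contain all pairs $(a,a)$, and let $T$ absorb $W$. If the digraph
$T$ has a closed walk, then it has a loop.
\end{lemma}
\begin{proof}
We use induction on $|D|$. If a proper subalgebra $E$ contains a closed walk, pass
to $T\cap E^2$ and $W\cap E^2$. So assume that none does.

Let a $k$-ary $f$ witness the absorption, and take a closed walk of length $p\ge k$
starting at $a$. For $i=1,\dots,k$, insert a pause into it as the $i$-th step.
Applying $f$ to these $k$ sequences gives a closed walk in $T$ of length $p+1$
starting at $a$. Hence $a$ lies on closed walks of all large lengths.

The set $E_m$ of ends of walks of length $m$ from $a$ is a subalgebra. For large
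$m$ it contains our closed walk, so $E_m=D$. Take the least $m$ with $E_m=D$. If
$m>0$, then every vertex of the proper subalgebra $E_{m-1}$ has an in-neighbor in
$E_{m-1}$. This gives a closed walk there, a contradiction. So $D=\{a\}$, and $T$
has a loop.
\end{proof}

For selectors we need two more tools. Fix a selector $\xi$. A $\xi$-translation
$e$ of $E\le A$ is \emph{minimal} if $e\circ e=e$ and every $\xi$-translation of
$E$ is injective on $e(E)$. A $\xi$-translation $e$ of an algebra
$S\le\prod_vE_v$ acts coordinatewise, by $\xi$-translations $e_v$ of $E_v$.

\begin{lemma}\label{lem:min}
A subdirect $S\le\prod_vE_v$, where $E_v\le A$, has a $\xi$-translation $e$ with
all $e_v$ minimal. The maps $e_v$ can be found in polynomial time, given for all
$v$ and $a\in E_v$ an element of $S$ with value $a$ at $v$.
\end{lemma}
\begin{proof}
Start with the identity. While some $\xi$-translation of some $E_v$ is not
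injective on $e_v(E_v)$, lift its constants to $S$ and apply the lifted map after
$e$. This decreases $\sum_v|e_v(E_v)|$. At the end, replace $e$ by its $|A|!$-th
iterate, which satisfies $e\circ e=e$ and does not enlarge the images.
\end{proof}

Given minimal $\xi$-translations $e_v$, put $U_v=e_v(E_v)$. A relation on some of
the sets $U_v$ is \emph{closed} if it is preserved by $e\circ f$, applied
coordinatewise, for every operation $f$. Singletons are closed, and so are
intersections, products, and projections of closed relations. The next lemma is
proved in Section~\ref{sec:dp}.

\begin{lemma}\label{lem:dp}
Consider variables $v$ with domains $U_v$ and explicitly given closed constraints
of arity at most $r$. Given a tree decomposition of width $t$, in time
$q^t\cdot n^{\Oh(1)}$ we can find a solution or report that there is none.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
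Let $x_1,\dots,x_m$ list all occurrences of variables in constraints. Replace the
$i$-th occurrence by a new variable $y_i$ with list $L(x_i)$, and keep the old
variables. Call the result $G_0$. It is a disjoint union of pieces of constant
size. Let $G_i$ arise from $G_{i-1}$ by adding the constraint $x_i=y_i$. Solutions
of $G$ extend to every $G_i$, so all these instances are exact, and $G_m$ is
equivalent to $G$. For each constraint of $G$, attach a new bag with its old and
new variables. This gives a decomposition of every $G_i$ of width at most
$\max(t,2r-1)$.

Let $S_i$ be the algebra of solutions of $G_i$, and let $Z_i$ be the set of its
feasible $\tau_j$-choices. We process $i=1,\dots,m$ in order. In step $i$ we write
$x=x_i$, $y=y_i$, and $D=L(x)$. Let $W\le D^2$ be the projection of $S_{i-1}$ onto
$(x,y)$. Since $G_i$ is exact, $W$ contains all pairs $(a,a)$.

\paragraph{Case 1: $\tau_j=\ab$.}
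We claim that
\begin{equation}\label{eq:ab}
Z_i=\{z\in Z_{i-1}:z_x=z_y\}.
\end{equation}
The inclusion $\subseteq$ holds because blocks are disjoint. Take $z$ in the
right-hand side, and let $T$ be the projection of $S_{i-1}\cap\prod_vz_v$ onto
$(x,y)$. It absorbs $W$. By Lemma~\ref{lem:block} it is subdirect in
$z_x\times z_x$, so it has a closed walk. By Lemma~\ref{lem:loop} it has a loop,
that is, $z\in Z_i$.

Let $f$, of arity $k$, witness all absorptions between subalgebras of $A$. Call a
partial choice \emph{$i$-good} if some element of $S_i$ respects it. By the proof
of Lemma~\ref{lem:block}, this means that it extends to a member of $Z_i$.
Consider a partial choice on more than $k$ variables whose proper restrictions are
all $i$-good. Take $k$ solutions, each respecting it except at one variable, a
different one for each solution. Applying $f$ to them shows that the choice is
$i$-good. So goodness is determined by the table of $i$-good choices on at most
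$k$ variables.

For $i=0$ this table is computed by brute force. By~\eqref{eq:ab}, a partial
choice is $i$-good if and only if it has an $(i-1)$-good extension to $x,y$ with
$z_x=z_y$. So the table can be updated in polynomial time. With the last table we
greedily extend each single block to a member of $Z_m$.

\paragraph{Case 2: $\tau_j$ is a quotient type.}
Put $c=|A|^2$. We claim that
\begin{equation}\label{eq:index}
|Z_i|\ge|Z_{i-1}|/c.
\end{equation}
Apply Lemma~\ref{lem:fiber} to
$R=\{((s_x,s_y),z(s)):s\in S_{i-1}\}\le W\times Z_{i-1}$. The congruence $\lambda$
has at most $|W|\le c$ classes, all of the same size. Both projections of the
absorbing subalgebra $C\le W$ absorb $D$, so they equal $D$. Thus $C$ has a closed
walk, and by Lemma~\ref{lem:loop} a loop $(a,a)$. The fiber of $(a,a)$ is a whole
$\lambda$-class contained in $Z_i$, which proves~\eqref{eq:index}.

We maintain a description of $Z_i$. For $Z_0$ it is found by brute force, and
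membership in $Z_i$ is tested by a recursive call.

If $\tau_j=d$, then $Z_{i-1}=u+N$ and $Z_i=u'+N'$ are cosets, and $N'$ has index
at most $c$ in $N$. We know $u$ and generators of $N$. Every coset of $N'$ in $N$
contains a sum of fewer than $c$ generators, so polynomially many tests find an
element $u'\in Z_i$. By Schreier's lemma, $N'$ is generated by those signed sums
of fewer than $2c$ generators that lie in $N'$. We test all these sums. Then we
discard redundant generators by linear algebra over $\mathbb Z$, leaving $\Oh(n)$
of them.

If $\tau_j=\pc$, view a choice as a tuple with one coordinate for each PC quotient
of each list. We know the representatives and bijections of Lemma~\ref{lem:pc}(a)
for $Z_{i-1}$. By the same lemma, $Z_i$ is obtained by linking some
representatives by further bijections. Each representative lost in this way at
least halves the size. So by~\eqref{eq:index}, membership in $Z_i$ depends on at
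most $2\log_2c$ representatives. Fix $u\in Z_{i-1}$, and test all its
modifications in at most $2\log_2c+2$ representatives. This reveals all
projections of $Z_i$ onto two coordinates, and hence its description.

In both cases a covering family can be read off the description of $Z_m$.

\paragraph{Case 3: $\tau_j$ is a selector $\xi$.}
We maintain a $j$-frame of $G_i$, starting with one for $G_0$ found by brute force.
It suffices to turn a $j$-frame of $G_{i-1}$ into a covering family for $G_i$,
since recursive calls then give the next frame.

Let $E_v$ be the subalgebra generated by $\St_j(L(v))$. It meets every $\xi$-block
of $L(v)$ and is contained in their union. Put $S_i^\circ=S_i\cap\prod_vE_v$. As
frames exist, each $S_i^\circ$ is subdirect in $\prod_vE_v$. By applying fixed
operations to the known frame, we obtain for all $v$ and $a\in E_v$ an element of
$S_{i-1}^\circ$ with value $a$ at $v$. Let $e$ be given by Lemma~\ref{lem:min} for
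$S_{i-1}^\circ$, and let $U_v=e_v(E_v)$. The constants of $e$ are solutions of
$G_{i-1}$. Therefore the constraints of $G_{i-1}$, restricted to the sets $U_v$,
are closed.

For each variable $v$ and each assignment of values to $v,x,y$, we use
Lemma~\ref{lem:dp} to look for a solution $w\in\prod_uU_u$ of $G_{i-1}$ with these
values. For each $w$ found, let $z(w)$ be the choice of $\xi$-blocks containing
it. We test whether $z(w)\in Z_i$, and claim that the choices that pass form a
covering family.

Fix $v$ and a $\xi$-block $B$ of $L(v)$. For the analysis only, let $g$ be given by
Lemma~\ref{lem:min} for $S_i^\circ$. Take an element of $S_i^\circ$ whose value at
$v$ is in $B$, and let $s$ be its image under $g$. Then $s\in S_i^\circ$ and
$s_v\in B$. Moreover, $e(s)$ is a solution of $G_{i-1}$ in $\prod_uU_u$. So one of
our queries returns some $w$ that agrees with $e(s)$ on $v,x,y$. In particular
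$w_v\in B$.

By minimality, each map $g_u\circ e_u$ permutes the image of $g_u$. Hence
$(g\circ e)^{\kappa}(s)=s$ for $\kappa=|A|!$. Put
$h=(g\circ e)^{\kappa-1}\circ g$. This is a $\xi$-translation of $S_{i-1}^\circ$
with $h(e(s))=s$. So $h(w)$ is a solution of $G_{i-1}$ that agrees with $s$ on $x$
and $y$, and thus it is a solution of $G_i$. Since $\xi$-translations preserve
$\xi$-blocks, $h(w)$ respects $z(w)$. So $z(w)\in Z_i$ and $z(w)_v=B$, as required.
\end{proof}

\subsection{Technical details of Lemma~\ref{lem:dp}}\label{sec:dp}

Let $C\subseteq U_v$ be non-empty and closed. If $\xi(f)=1$ and the constants
$\bar c$ are from $C$, then $u\mapsto e_v(f(u,\bar c))$ is a $\xi$-translation of
$E_v$ with values in $U_v$. By minimality it permutes $U_v$, and it preserves $C$.
Let $\Pi(C)$ be the group generated by these permutations.

\begin{claim}\label{cl:orbits}
The group $\Pi(C)$ has at most $q$ orbits on $C$.
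\end{claim}
\begin{proof}
Let $B\le A$ be generated by $C$. For $a\in C$, let $K_a$ consist of all
$f(a,\bar c)$ with $\xi(f)=1$ and $\bar c$ from $C$. Every element of $B$ is a
value of an operation on $C$, so by~\eqref{eq:sel} the set $K_a$ is a $\xi$-ideal
of $B$. The image $e_v(K_a)$ lies in the orbit of $a$. Thus elements of different
orbits give disjoint $\xi$-ideals, each of which contains a $\xi$-block. Apply
Lemma~\ref{lem:basic}(a).
\end{proof}

Let $X$ be a closed relation with ordered coordinates. An \emph{oracle} for $X$
receives values of an initial segment of the coordinates, called a \emph{prefix}.
In polynomial time it returns a tuple of $X$ extending the prefix, or reports that
there is none. A \emph{symmetry} of $X$ is a tuple of permutations, one for each
coordinate, that maps $X$ onto itself.

\begin{claim}\label{cl:tree}
Given an oracle for a closed relation $X$ of arity $k\ge2$, in time
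$q^k\cdot n^{\Oh(1)}$ we can build a data structure with the following property.
Given a prefix and a pair $(a,b)$, it finds a tuple of $X$ that extends the prefix
and ends with $(a,b)$, if there is one. A query takes time $k^{\Oh(1)}$ and does
not use the original oracle.
\end{claim}
\begin{proof}
Assume $X\ne\emptyset$. We build a tree whose nodes are some of the extendable
prefixes, with the empty prefix as the root. Consider a node $p$ of length less
than $k$. The set $C_p$ of values $a$ such that $pa$ is extendable is closed. For
each $a\in C_p$ we get from the oracle a tuple $w^a\in X$ extending $pa$.

Let $\xi(f)=1$ and $c_2,\dots,c_l\in C_p$. The map
\[
u\mapsto e\bigl(f(u,w^{c_2},\dots,w^{c_l})\bigr)
\]
acts as a permutation in every coordinate, by minimality, and maps $X$ into $X$.
So it is a symmetry. It fixes $p$ by idempotency. In the next coordinate it acts
as the corresponding generator of $\Pi(C_p)$.

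Choose a representative of each orbit of $\Pi(C_p)$ on $C_p$. The children of $p$
are its extensions by these representatives, so by Claim~\ref{cl:orbits} there are
at most $q$ of them. For each $a\in C_p$ we store a symmetry $\pi_{p,a}$ that maps
$pa$ to a child of $p$. It is a product of fewer than $|A|$ of the above maps. The
tree has at most $(k+1)q^k$ nodes.

At each node $p$ we also store, for each pair $(a,b)$, a tuple of $X$ that extends
$p$ and ends with $(a,b)$, if one exists. These tables are filled bottom-up: the
extensions of $pc$ are the images under $\pi_{p,c}^{-1}$ of the extensions of a
child.

To answer a query, walk down from the root. At a node $p$, let $c$ be the next
entry of the prefix. If $c\notin C_p$, there is no extension. Otherwise apply
$\pi_{p,c}$ to the prefix and to the requested pair, and move to the child. When
the prefix is exhausted, look up the pair and undo the symmetries on the stored
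tuple.
\end{proof}

\begin{claim}\label{cl:meet}
Given oracles for closed relations $X,X'$ on the same $k$ ordered variables, in
time $q^k\cdot n^{\Oh(1)}$ we can build an oracle for $X\cap X'$ that works in time
$k^{\Oh(1)}$ and does not use the given ones.
\end{claim}
\begin{proof}
Assume that both relations are non-empty. Let $X_i$ and $X_i'$ be their projections
onto the first $i$ variables. We build oracles for $X_i\cap X_i'$ successively; the
case $i=0$ is trivial. The relation
\[
Y=\{(p,a,b): pa\in X_{i+1},\ pb\in X'_{i+1}\}
\]
is closed, and its projection onto the first $i$ coordinates is $X_i\cap X_i'$. So
we get an oracle for $Y$ by first extending a prefix within $X_i\cap X_i'$ and then
asking the two given oracles. Apply Claim~\ref{cl:tree} to $Y$. Queries with $a=b$
give an oracle for $X_{i+1}\cap X'_{i+1}$. It uses no earlier oracle, so query
times do not accumulate.
\end{proof}

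\begin{proof}[Proof of Lemma~\ref{lem:dp}]
Treat the domains as unary constraints. Root the decomposition, and order the
variables by non-decreasing depth of their topmost bags. All relations use this
order. We eliminate the variables from last to first, keeping the scope of each
current relation inside a bag.

Let $v$ be the last remaining variable. By the choice of the order, all current
relations involving $v$ have their scopes in the topmost bag of $v$. Extend them by
unconstrained coordinates to the union of their scopes; their oracles extend
trivially. Intersect them using Claim~\ref{cl:meet}, and call the result $X_v$. If
$X_v$ is empty, there is no solution. Otherwise replace these relations by the
projection of $X_v$ that omits $v$. It is closed, and it inherits an oracle because
$v$ is the last coordinate.

This takes $\Oh(n)$ intersections of arity at most $t+1$. If no $X_v$ is empty, we
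recover a solution by going through the variables from first to last, asking the
oracle of $X_v$ for a value of $v$.
\end{proof}

\section{Hardness for exact instances}

The reduction must output exact lists without knowing a solution, so we start from
a symmetric problem. Call an instance \emph{uniform} if it is unsatisfiable, or
every tuple of every constraint is used by some solution.

\begin{lemma}\label{lem:source}
Assume the pw-SETH and let $q\ge2$. There is a finite set of subdirect relations on
a $q$-element set, none with two identical coordinates, such that for no
$\varepsilon>0$ can uniform instances over these relations be decided in time
$(q-\varepsilon)^t\cdot n^{\Oh(1)}$, given a path decomposition of width $t$.
\end{lemma}
\begin{proof}
For $q\ge3$ take the inequality relation and apply Theorem~\ref{thm:lampis}.
Permuting the colors shows that the instances are uniform.

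Let $q=2$. We first allow both Boolean variables and variables over $\mathbb Z_3$.
We use the inequality on $\mathbb Z_3$ and the relation
\[
O=\{(c,c+1,1):c\in\mathbb Z_3\}\cup\{(c,c+2,0):c\in\mathbb Z_3\},
\]
whose last coordinate is Boolean. Let the permutations of $\mathbb Z_3$ act on
$\{0,1\}$ so that exactly the odd ones swap the two values. Each of the two
relations is then a single orbit. So the group acts on solutions, and all
instances are uniform.

Given a \textsc{3-Sat} formula, keep its Boolean variables and add a triangle
$o,\top,\bot$ of variables over $\mathbb Z_3$. For each occurrence of a variable
$x$, add a private variable $c$ and the constraint $O(o,c,x)$. By symmetry we may
assume $(o,\top,\bot)=(0,1,2)$. Then $c$ has the color of $\top$ if $x=1$, and of
$\bot$ otherwise. Enforce each clause on its private variables by the usual
constant-size $3$-coloring gadget~\cite{GJS}.

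Finally, replace each variable over $\mathbb Z_3$ by the three bits of its
indicator vector. We obtain a uniform instance over two Boolean relations of the
required form, which is satisfiable if and only if the formula is. Put the triangle
in all bags, and each clause gadget in its own copy of a bag containing the clause.
The width grows by a constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(b)]
Let $\varphi$ be a homomorphism from some $B\le A$ onto a projection algebra with
$q$ elements. For each relation $\rho$ from Lemma~\ref{lem:source}, the relation
$\varphi^{-1}(\rho)$ is preserved by all operations. We express it by the standard
gadget~\cite{Geiger}. Write its $p$ tuples as the rows of a matrix. Take $H^p$ as
an instance, precolor each variable $(a,\dots,a)$ with $a$, and let the columns of
the matrix be the \emph{interface}. They are distinct and non-constant. The
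solutions of the gadget are the $p$-ary operations, so their restrictions to the
interface form exactly $\varphi^{-1}(\rho)$. Give each variable of the gadget the
list of values that it takes in these solutions. The lists are subalgebras, and on
the interface they equal $B$.

Take a uniform instance $F$, delete its unconstrained variables, and replace each
constraint by a copy of its gadget. Call the result $(G,L)$. Placing each gadget in
its own copy of a bag increases the width by a constant. A solution of $(G,L)$,
composed with $\varphi$, solves $F$.

Conversely, let $F$ be satisfiable, and take any solution of one gadget. By
uniformity, the image of its interface under $\varphi$ extends to a solution of
$F$. Lift the remaining values to $B$ arbitrarily, and extend to the other gadgets.
This shows that $(G,L)$ is exact.

So we can decide $F$ by running the assumed algorithm on $(G,L)$ for its time bound
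and checking the output. This contradicts Lemma~\ref{lem:source}.
\end{proof}

\section{Algorithm and hardness for transitive targets}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
The problems $\Hom(H)$ and $\Hom(H')$ have the same yes-instances, and every
endomorphism of $H'$ is an automorphism. For $a,b$ in $H'$, take an automorphism of
$H$ that maps $a$ to $b$, and follow it by a retraction onto $H'$. This restricts
to an automorphism of $H'$ that maps $a$ to $b$. So $H'$ is transitive, and we may
assume $H=H'$.

(a) Give every variable the list $A$. If the instance has a solution, then
composing it with automorphisms shows that the instance is exact. Run the algorithm
of Theorem~\ref{thm:exact}(a) for its time bound, and accept if and only if it
returns a solution.

(b) Take the instance $G$ built from $F$ in the previous section, and drop the
lists. Add a copy of $H$, and identify each variable precolored $a$ with the
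element $a$ of this copy. The width grows by at most $|A|$. Every solution restricts
to an automorphism on the copy. After composing with its inverse, the solution
respects the precoloring, so the gadgets work as before. Hence the new instance is
satisfiable if and only if $F$ is, and Lemma~\ref{lem:source} applies.
\end{proof}

\section{Conclusion}

\subsection{General cores}

The proof of Theorem~\ref{thm:trans}(b) does not use transitivity. So under the
pw-SETH, $q(H)$ is a lower bound on the base of $\Hom(H)$ for every core $H$.
Theorem~\ref{thm:exact}(a) shows what a larger base would have to come from: the
difficulty of finding out which values are used by solutions. In particular, a
reduction that can also output exact lists for its yes-instances cannot establish
a larger base without refuting its own hypothesis.

\subsection{Further research directions}

The main question is whether $q(H)$ is the optimal base of the decision problem for
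every core. Here is a test case. On $\{1,\dots,m\}\cup\{+,-\}$ define $x\cdot y$ to
be $x$ if $x=y$ or $x$ is a sign, $y$ if only $y$ is a sign, and the sign of $x-y$
for distinct numbers. Every subalgebra with at least two elements contains a sign,
and numbers commute with signs. So in a projection quotient every number is
identified with a sign, and every target preserved by this operation has $q\le2$.
Yet we know no decision algorithm for these targets whose base is independent of
$m$.

It would also be interesting to make the degree of our polynomial independent of
$H$, as it is for list homomorphisms~\cite{OPR}.

\end{document}
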